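\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dV}{\mathrm{dV}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\crit}{crit}

\title{Critical points of random real Lefschetz pencils:\\ a short proof and a corrected constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We give a short proof of Ancona's theorem on the expected number and distribution of the critical points of a random Lefschetz pencil, in the real and complex cases at once. The real constant stated in arXiv:1707.08490 is too large in every dimension. We prove the theorem with the correct constant, under the same hypotheses and with uniform convergence of densities.

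\section{Introduction}

A rational function of degree $d$ on the Riemann sphere has $2d-2$ critical points, counted with multiplicity. In any dimension, the number of complex critical points of a Lefschetz pencil is likewise fixed by topology. The number of real critical points of a real pencil is not, and so one asks: \emph{how many are there on average, and where do they lie?}

Ancona \cite{anc} studied these questions for the Gaussian ensembles used by Kostlan \cite{ko} and Shub and Smale \cite{ss} for polynomials, and by Shiffman and Zelditch \cite{sz} and Gayet and Welschinger \cite{gw} for line bundles. His proof, modelled on \cite{gw}, is the only one we know. It applies the coarea formula to an incidence manifold, estimates normal Jacobians with peak sections of orders $0$, $1$ and $2$, and then evaluates an integral over an intersection of quadrics. The complex case also uses a computation of Chern classes.

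The quadrics appear because the equation $\alpha\nabla\beta-\beta\nabla\alpha=0$ of the critical points is quadratic in the pair $(\alpha,\beta)$ defining the pencil. We count instead the pairs $(x,t)$ such that $\alpha+t\beta$ is singular at $x$. This condition is linear, the Jacobian is block triangular, and a rotation of $(\alpha,\beta)$ makes its two blocks independent. The result is an exact formula for the density of critical points, whose limit can be read off from the leading term of the Bergman function.

\subsection*{Statements of the results}

Let $X$ be a smooth projective manifold of dimension $n\geq1$, and let $(\LL,h)$ be a holomorphic Hermitian line bundle on $X$ with positive curvature $\omega$. Two independent Gaussian sections $\alpha,\beta$ of $\LL^d$ define a pencil $u_{\alpha\beta}=[\alpha:\beta]$. When $X$ and $(\LL,h)$ are real, we take real sections and write $\R\crit(u_{\alpha\beta})$ for the set of critical points lying on the real locus $\R X$. The metric $\omega(\cdot,i\cdot)$ gives $\R X$ a volume measure $\dV_h$, of total mass $\Vol_h(\R X)$. Finally, $e_\R(n)$ is the mean absolute determinant of a Gaussian symmetric $n\times n$ matrix. All normalizations are those of \cite{anc,gw} and are recalled in Section \ref{not}.

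\begin{theo}\label{num}
If $X$ and $(\LL,h)$ are real, then
\[
\lim_{d\to\infty}d^{-n/2}\,\E[\#\R\crit(u_{\alpha\beta})]=e_\R(n)\Vol_h(\R X).
\]
\end{theo}

Since $e_\R(1)=\sqrt{2/\pi}$, the case of curves reads as follows.

\begin{cor}
On a real Riemann surface $\Sigma$, the expected number of real critical points of the covering $u_{\alpha\beta}$ is $\sqrt{2/\pi}\,\Vol_h(\R\Sigma)\sqrt d+o(\sqrt d)$.
\end{cor}

Theorem \ref{num} follows from a local statement. Let $\R\nu_{\alpha\beta}$ be the counting measure of $\R\crit(u_{\alpha\beta})$.

\begin{theo}\label{eqreal}
If $X$ and $(\LL,h)$ are real, then for large $d$ the measure $d^{-n/2}\,\E[\R\nu_{\alpha\beta}]$ has a continuous density with respect to $\dV_h$, and this density tends to $e_\R(n)$ uniformly on $\R X$. In particular, $d^{-n/2}\,\E[\R\nu_{\alpha\beta}]\to e_\R(n)\,\dV_h$ weakly.
\end{theo}

For complex Gaussian sections, let $\nu_{\alpha\beta}$ be the counting measure of all the critical points.

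\begin{theo}\label{eqcom}
For large $d$ the measure $d^{-n}\,\E[\nu_{\alpha\beta}]$ has a continuous density with respect to $\omega^n$, and this density tends to $n+1$ uniformly on $X$. In particular, $d^{-n}\,\E[\nu_{\alpha\beta}]\to(n+1)\,\omega^n$ weakly.
\end{theo}

The weak limit in Theorem \ref{eqcom} is \cite[Theorem 1.5]{anc}. Theorems \ref{num} and \ref{eqreal} correspond to \cite[Theorems 1.2 and 1.4]{anc}, where the limits carry the additional factor
\begin{equation}\label{kappa}
\kappa_n=\frac{n!!}{(n-1)!!}\cdot\frac\pi2\quad(n\text{ odd}),\qquad
\kappa_n=\frac{n!!}{(n-1)!!}\quad(n\text{ even}).
\end{equation}
\emph{With this factor the two statements are false whenever $\R X\neq\emptyset$.} In Section \ref{compare} we check this on $\CP^1$ and trace $\kappa_n$ to a single wrong exponent. Our references to \cite{anc} are to the arXiv text; we have not compared it with the journal version.

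\subsubsection*{Organisation of the paper}

Section \ref{tools} sets up two standard tools, the Kac--Rice formula \cite{aw} and the scaling limit of the Bergman kernel \cite{bsz}. We prove the cases we need, so that the only outside inputs are the area formula, Bertini's theorem and Theorem \ref{tian} below. Passing from the Bergman function to the scaled kernel is a known device; compare \cite{ber}.

Section \ref{proofs} contains the exact formula and the proofs of the theorems. It is classical to view the critical points of a pencil as the singular points of its members. Averages of such counts also occur in Teufel's work on total absolute curvature in spheres \cite{teu}, and Nicolaescu \cite{nic} counts critical points of random functions through the covariance of their $2$-jets. Our contribution is to combine these ideas into a short proof and to correct the constant.

\section{Definitions and main tools}\label{tools}

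\subsection{Notations}\label{not}

We treat both cases together, writing
\[
(\K,k,M,V_d,\nu)=\big(\R,1,\R X,\R H^0(X;\LL^d),\R\nu_{\alpha\beta}\big)
\quad\text{or}\quad
\big(\C,2,X,H^0(X;\LL^d),\nu_{\alpha\beta}\big).
\]
Locally $\omega=\frac{i}{2\pi}\partial\bar\partial\phi$, where $\phi=-\log h(e,e)$ for a holomorphic frame $e$ of $\LL$. We denote by $\dV$ the Riemannian measure of $M$ for the metric $\omega(\cdot,i\cdot)$. It equals $\dV_h$ if $\K=\R$ and $\omega^n/n!$ if $\K=\C$.

A \emph{standard Gaussian} $\xi\in\K$ has density $\pi^{-k/2}e^{-|\xi|^2}$. Thus $\E|\xi|^2=k/2$ and $\E|\xi|^k=\pi^{k/2-1}$. Let $S\in\Sym(n,\K)$ be the random symmetric matrix for which the $S_{ij}$ $(i<j)$ and the $S_{ii}/\sqrt2$ are independent standard Gaussians. As in \cite[Section 1.1]{gw}, put
\[
e_\K(n)=\E|\det S|^k.
\]

Give $H^0(X;\LL^d)$ the $L^2$-product defined by $h^d$ and $\omega^n/\int_X\omega^n$, and let $(s_i)$ be an orthonormal $\K$-basis of $V_d$. In both cases it is also an orthonormal $\C$-basis of $H^0(X;\LL^d)$. The sections $\alpha$ and $\beta$ are independent copies of $\sum\xi_is_i$, where the $\xi_i$ are independent standard Gaussians.

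A \emph{chart} will mean holomorphic coordinates on an open subset of $X$ together with a holomorphic frame of $\LL^d$, both real if $\K=\R$. In a chart, $M$ becomes an open set $U\subset\K^n$, and $\alpha,\beta$ become functions $f,g:U\to\K$. A point $x\in U$ is \emph{critical} if
\[
(f(x),g(x))\neq(0,0)\quad\text{and}\quad(f\nabla g-g\nabla f)(x)=0,
\]
where $\nabla=(\partial/\partial z_1,\dots,\partial/\partial z_n)$. The $2$-jet
\[
J(x)=\big(f(x),\nabla f(x),\Hess f(x)\big)\in\K\times\K^n\times\Sym(n,\K)
\]
is a centred Gaussian vector, circularly symmetric if $\K=\C$. Its law is determined by its covariance matrix, and it has a density when that matrix is positive definite.

We take $d$ large enough for $\LL^d$ to be very ample. By Bertini's theorem, the divisors of $\alpha$ and $\beta$ are smooth and transverse for all pairs outside a proper algebraic subset of $H^0(X;\LL^d)^2$. This therefore holds almost surely, for either field.

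\subsection{The Kac--Rice formula}

\begin{lemm}\label{kr}
Let $\xi$ be a Gaussian vector in $\R^N$ with density $\gamma$. Let $F(y)=A(y)\xi$, where $A(y):\R^N\to\R^m$ is a surjective linear map depending smoothly on $y$ in an open set $T\subset\R^m$. Write $p_{F(y)}$ for the density of $F(y)$. For every Borel set $B\subset T$,
\[
\E\,\#\{y\in B:F(y)=0\}=\int_Bp_{F(y)}(0)\;\E\big[\,|\det DF(y)|\;\big|\;F(y)=0\big]\,\dd y.
\]
\end{lemm}

\begin{proof}
Both sides are countably additive in $B$, so we may work locally. After reordering coordinates, $\xi=(a,b)\in\R^m\times\R^{N-m}$ and $F(y)=A_1(y)(a-G_b(y))$ with $A_1(y)$ invertible. By the area formula for $G_b$, the left side equals
\[
\int_B\int_{\R^{N-m}}|\det DG_b(y)|\,\gamma(G_b(y),b)\,\dd b\,\dd y.
\]
At a zero of $F$ we have $DF=-A_1DG_b$, and the density of $(F(y),b)$ at $(0,b)$ is $\gamma(G_b(y),b)/|\det A_1(y)|$. So this integral is also the right side.
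\end{proof}

\subsection{The Bergman function}

We use the following theorem of Tian \cite{tian} and Bouche \cite{bou}; see also \cite[Theorem 1]{zel}. It concerns only the values of sections, and replaces the estimates on peak sections of orders $0$, $1$, $2$ and on their scalar products that are quoted in \cite[Section 2.3]{anc}.

\begin{theo}\label{tian}
Let $B_d=\sum_i h^d(s_i,s_i)$. Then $d^{-n}B_d$ converges uniformly on $X$ to a constant $c>0$.
\end{theo}

Let $J_\infty=(\xi_0,(\xi_1,\dots,\xi_n),S)$, where the $\xi_j$ are standard Gaussians independent of each other and of $S$. Its covariance $C_\infty$ is positive definite.

\begin{lemm}\label{jet}
For each $x\in M$ and each $d$ there is a chart centred at $x$, whose Lebesgue measure equals $(\pi d)^{kn/2}\dV$ at $x$, such that the covariance $C_d(x)$ of $J(0)$ tends to $C_\infty$ uniformly in $x$.
\end{lemm}

\begin{proof}
Choose coordinates $z$ centred at $x$ and orthonormal at $x$, and a frame $e$ of $\LL$. Then $\phi=2\operatorname{Re}P(z)+\pi|z|^2+O(|z|^3)$, with $P$ a holomorphic polynomial of degree at most $2$. Multiplying $e$ by $\exp P$ removes the first term. In the real case we start from real $z$ and $e$; then $\phi(\bar z)=\phi(z)$, so $P$ can be taken real. By compactness, the radius of the coordinate ball and the $O(|z|^3)$ can be taken uniform in $x$.

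Our chart consists of the coordinates $w=\sqrt{\pi d}\,z$ and the frame $\sqrt{cd^n}\,e^{\otimes d}$. To prove uniform convergence, it suffices to let $x=x_d$ be an arbitrary sequence. If $f_i$ represents $s_i$, Theorem \ref{tian} gives
\[
\sum_i|f_i(w)|^2=\frac{B_d}{cd^n}\exp(d\phi)\longrightarrow\exp|w|^2
\]
locally uniformly on $\C^n$. By Cauchy--Schwarz, the holomorphic functions $K_d(v,w)=\sum_if_i(v)\overline{f_i(\bar w)}$ are therefore locally bounded, and they form a normal family. Every limit agrees with $\exp(v\cdot w)$ on the maximal totally real subspace $\{w=\bar v\}$, hence everywhere. So $K_d\to\exp(v\cdot w)$ with all derivatives, and for multi-indices $a,b$,
\[
\E\big[\partial^af(0)\,\overline{\partial^bf(0)}\big]=\tfrac k2\,\partial_v^a\partial_w^bK_d(0,0)\longrightarrow\tfrac k2\,a!\,\delta_{ab}.
\]
For $|a|,|b|\leq2$, these limits are the entries of $C_\infty$.
\end{proof}

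\section{Proof of the main theorems}\label{proofs}

\subsection{The density of critical points}

Consider a $2$-jet $(\eta,\cdot\,,\cdot)$, that is, a centred Gaussian vector in $\K\times\K^n\times\Sym(n,\K)$, circularly symmetric if $\K=\C$. If it has positive definite covariance $C$ and density $p_C$, set
\[
\Phi(C)=\pi\,\E|\eta|^k\int_{\Sym(n,\K)}|\det H|^k\,p_C(0,0,H)\,\dd H.
\]
By dominated convergence, $\Phi$ is continuous.

\begin{prop}\label{exact}
Suppose that, in some chart, the covariance $C_x$ of $J(x)$ is positive definite for all $x\in U$. Then on $U$ the measure $\E[\nu]$ has density $\Phi(C_x)$ with respect to Lebesgue measure.
\end{prop}

\begin{proof}
For $t\in\K$ put
\[
f_t=\frac{f+tg}{\sqrt{1+|t|^2}},\qquad g_t=\frac{g-\bar tf}{\sqrt{1+|t|^2}},\qquad F(t,x)=\big(f_t(x),\nabla f_t(x)\big)\in\K^{n+1}.
\]
The change $(f,g)\mapsto(f_t,g_t)$ is unitary. So for each $t$, the functions $f_t$ and $g_t$ are independent copies of $f$.

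Almost surely, $(t,x)\mapsto x$ is a bijection from the zeros of $F$ onto the critical points in $U$. Indeed, let $x$ be critical. Then $g(x)\neq0$, since otherwise $\nabla g(x)=0$ too and the divisor of $\beta$ would be singular. Hence $t=-f(x)/g(x)$ is the unique solution of $F(t,x)=0$. Conversely, if $F(t,x)=0$, then $f\nabla g-g\nabla f$ vanishes at $x$. Moreover $\nabla f(x)$ and $\nabla g(x)$ are linearly dependent, so $x$ is not a base point, by transversality.

At a zero of $F$, the derivative of the factor $(1+|t|^2)^{-1/2}$ contributes nothing, and $g(x)=g_t(x)/\sqrt{1+|t|^2}$. There the differential of $F$ is the $\K$-linear map
\[
DF=\begin{pmatrix}\dfrac{g_t(x)}{1+|t|^2}&0\\[2ex] *&\Hess f_t(x)\end{pmatrix},
\qquad\text{so}\qquad
|{\det}_\R DF|=\frac{|g_t(x)|^k\,|\det\Hess f_t(x)|^k}{(1+|t|^2)^k}.
\]
The vector $F(t,x)$ has a density, so Lemma \ref{kr} applies on $\K\times U$. The condition $F(t,x)=0$ involves only $f_t$, which is independent of $g_t$. Thus for Borel sets $B\subset U$,
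\[
\E[\nu(B)]=\int_\K\frac{\dd t}{(1+|t|^2)^k}\;\int_B\E|f(x)|^k\int_{\Sym(n,\K)}|\det H|^k\,p_{C_x}(0,0,H)\,\dd H\,\dd x.
\]
The integral in $t$ equals $\pi$ for both fields.
\end{proof}

\subsection{The universal constant}

In $J_\infty$ the $1$-jet is independent of $S$, and its density at the origin is $\pi^{-k(n+1)/2}$. Hence
\begin{equation}\label{const}
\Phi(C_\infty)=\pi\cdot\pi^{k/2-1}\cdot\pi^{-k(n+1)/2}\,e_\K(n)=\pi^{-kn/2}\,e_\K(n).
\end{equation}
On projective space the same computation is exact in every degree.

\begin{cor}\label{proj}
For $X=\CP^n$, $\LL=\mathcal O(1)$ with the Fubini--Study metric, and $d\geq2$,
\[
\E[\nu]=(d-1)^{kn/2}\,e_\K(n)\,\dV.
\]
In particular, $e_\C(n)=(n+1)!$.
\end{cor}

\begin{proof}
By orthogonal or unitary invariance, it suffices to work at the origin of the standard affine chart. There Lebesgue measure is $\pi^{kn/2}\dV$. The function $B_d$ is constant, so after scaling the frame we have $\sum_if_i(v)\overline{f_i(\bar w)}=(1+v\cdot w)^d$. Thus $J(0)$ has the law of $\big(\xi_0,\sqrt d\,(\xi_1,\dots,\xi_n),\sqrt{d(d-1)}\,S\big)$. This multiplies (\ref{const}) by $d^{-kn/2}(d(d-1))^{kn/2}$, and Proposition \ref{exact} gives the formula.

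Now take $\K=\C$ and $d=2$. A generic pencil of quadrics has $n+1$ singular members, each with a single singular point. Since $\CP^n$ has volume $1/n!$, we get $n+1=e_\C(n)/n!$.
\end{proof}

The value of $e_\C(n)$ is already in \cite{gw}.

\subsection{End of the proofs of Theorems \ref{num}, \ref{eqreal} and \ref{eqcom}}

By Lemma \ref{jet}, for large $d$ the matrix $C_d(x)$ is positive definite for every $x\in M$. Proposition \ref{exact} then applies near the centre of each of the charts of that lemma. So $\E[\nu]=R_d\,\dV$ with $R_d$ continuous, and $R_d(x)=(\pi d)^{kn/2}\Phi(C_d(x))$. By the continuity of $\Phi$ and (\ref{const}),
\[
d^{-kn/2}R_d(x)=\pi^{kn/2}\,\Phi(C_d(x))\longrightarrow e_\K(n)\qquad\text{uniformly on }M.
\]
For $\K=\R$ this is Theorem \ref{eqreal}, and integrating over $\R X$ gives Theorem \ref{num}. For $\K=\C$ it is Theorem \ref{eqcom}, because $e_\C(n)\,\dV=(n+1)\,\omega^n$.\qed

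\subsection{Comparison with the constant of \cite{anc}}\label{compare}

This section is not used in the proofs above.

On $\CP^1$ we have $\Vol_h(\R\mathbb P^1)=\sqrt\pi$, so Corollary \ref{proj} gives exactly $\sqrt{2(d-1)}$ real critical points on average. The constant of \cite[Corollary 1.3]{anc}, which is quoted again in \cite{anc2}, would give $\frac\pi2\sqrt{2d}$ asymptotically.

Our value can be cross-checked on the Wronskian $W=fg'-gf'$ of the polynomials $f=\sum a_j\binom dj^{1/2}x^j$ and $g=\sum b_j\binom dj^{1/2}x^j$. We have
\[
W(0)=\sqrt d\,(a_0b_1-a_1b_0),\qquad W'(0)=\sqrt{2d(d-1)}\,(a_0b_2-a_2b_0).
\]
Given $(a_0,b_0)$, these are independent centred Gaussians whose standard deviations are in the ratio $1:\sqrt{2(d-1)}$. Rice's density of zeros at the origin is therefore $\sqrt{2(d-1)}/\pi$. By rotation invariance, the mean number of zeros is $\pi$ times this density.

The discrepancy arises in \cite[Section 3.3]{anc}, at the substitution $\tilde c=\sqrt{1+|t|^2}\,c$, where $c\in\C$ and $t\in\R^n$. The determinant in that integrand is homogeneous of degree $n$ in $c$, and the area element has degree $2$. The substitution therefore produces the factor $(1+|t|^2)^{-(n+2)/2}$, whereas $(1+|t|^2)^{-(n+1)/2}$ is used. The ratio of the two resulting integrals is
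\[
\frac{\int_{\R^n}(1+|t|^2)^{-(n+1)/2}\,\dd t}{\int_{\R^n}(1+|t|^2)^{-(n+2)/2}\,\dd t}
=\frac{\sqrt\pi\;\Gamma(\frac n2+1)}{\Gamma(\frac{n+1}2)}=\kappa_n,
\]
which is exactly the factor (\ref{kappa}). Once this exponent is corrected, the computation of \cite{anc} also gives $e_\R(n)$.

\end{document}
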